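\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sac}{\Sigma_{\rm ac}}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
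\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title[Phase diagram on partial antitrees]{The phase diagram of the Anderson model on partial antitrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Anderson model on Sadel's partial antitrees at all energies, including those at which a shell contains resonant sites. For any non-degenerate single site distribution, and growing shells with bounded consecutive size ratios, we give a formula for the essential support of the absolutely continuous spectrum. At $d$-dimensional growth, an energy in the bands of the averaged model belongs to it precisely if $d>2$ and a Riesz potential with exponent $d/(d-1)$ is finite there. For a bounded density with some finite moment, the spectrum at the resonant energies is pure point or singular continuous, according to whether twice a Lyapunov exponent lies above or below the exponential growth rate of the shells. We also obtain absolutely continuous spectrum when the shells are pieces of a lattice.
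\end{abstract}

\maketitle

\section{Introduction and Results}

Our aim is to find the spectral type of Anderson models on partial antitrees along the whole energy axis. These graphs were introduced by Sadel \cite{Sa2}. They consist of finite shells joined by connections of rank one, so that $2\times2$ transfer matrices are available although the volume may grow at any rate.

For two families of such graphs and a compactly supported single site distribution, \cite[Theorem~5]{Sa2} gives purely absolutely continuous spectrum in certain intervals, provided the reciprocal shell sizes are summable. These intervals avoid the energies at which one site or one edge of a shell can be in resonance. The same restriction appears in the earlier work on antitrees \cite{Sa1}, where the resonant region is posed as an open problem, together with a conjecture on localization at large disorder. The later extensions of the method \cite{Sa3,BST} concern general hopping operators and spectral multiplicity, with applications to decaying potentials. For $\ZZ^d$, $d\ge3$, absolutely continuous spectrum at weak uniform disorder has been announced in \cite{OA}. That work does not cover the graphs considered here and is not used.

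We remove the restriction on the energy. Theorem~\ref{th-ac} replaces the sufficient condition of \cite{Sa2} by a necessary and sufficient one, with no assumption on the support or the moments of the distribution. Theorem~\ref{th-sing} describes the singular spectrum in the resonant region and decides the conjecture of \cite{Sa1}. Theorem~\ref{th-lattice} treats the hybrids of lattices and antitrees whose study was proposed in \cite{Sa2}.

The upper bounds on transfer matrices follow the scheme of \cite{KLS,LS,Sa2}. For the converse we use the idea, familiar from Kotani theory \cite{Ko}, that absolutely continuous spectrum forces determinism. We make it quantitative with a unitary representation of $\SL(2,\RR)$, in the spirit of \cite{SVW}. The appearance of Cauchy distributions at resonant energies is known from \cite{ASW,AW}.

As in \cite{Sa2}, $\lambda$ denotes a real energy and $z$ a complex one. Constants $C,c>0$ may change from line to line and may depend on $\lambda$, and $a\asymp b$ means $cb\le a\le Cb$. Null sets of energies are Lebesgue null sets.

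\subsection{One-channel operators}

Let $\GG=\bigsqcup_{n\ge1}S_n$ with finite shells $S_n$. Let $V_n$ be real symmetric matrices on $\ell^2(S_n)$ and let $\Ups_n,\Phi_n\in\ell^2(S_n)$ be real unit vectors. We consider
\begin{equation}\label{eq-H}
(\Hh\Psi)_n=V_n\Psi_n+\Phi_n\Ups_{n+1}^*\Psi_{n+1}+\Ups_n\Phi_{n-1}^*\Psi_{n-1},\qquad \Psi_0=0 .
\end{equation}
This is the half-space operator of \cite{Sa2} with $a_n=-1$. It is a bounded perturbation of $\bigoplus_nV_n$ and hence self-adjoint on its maximal domain. Put
\[
g_n(z)=\pmat{\alpha_n&\beta_n\\ \beta_n&\delta_n}=\pmat{\Ups_n^*\\ \Phi_n^*}(V_n-z)^{-1}\pmat{\Ups_n&\Phi_n},\qquad
\Tt\pmat{\alpha&\beta\\ \beta&\delta}=-\frac1\beta\pmat{1&-\alpha\\ \delta&\beta^2-\alpha\delta}.
\]
We always suppose that the channel is not broken, that is, no $\beta_n$ vanishes identically. The transfer matrices are $T_n=\Tt(g_n)$ and $T_{l,n}=T_n\cdots T_{l+1}$. At real energies they lie in $\SL(2,\RR)$. With $x_n=\Ups_n^*\Psi_n$ and $\tilde x_n=\Phi_n^*\Psi_n$, the equation $(\Hh\Psi)_n=z\Psi_n$ becomes
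\begin{equation}\label{eq-transfer}
\Psi_n=-(V_n-z)^{-1}(\Ups_n\tilde x_{n-1}+\Phi_nx_{n+1}),\qquad \xi_n=T_n\xi_{n-1},\quad \xi_n=\pmat{-x_{n+1}\\ \tilde x_n}.
\end{equation}
If the shells are independent, the absolutely continuous spectrum has a non-random essential support (see Section~\ref{sec-indep}), which we call $\Sac$.

\subsection{Anderson models on partial antitrees}

From now on $V_n=A_n+{\rm diag}(\omega_x)_{x\in S_n}$, where $A_n$ is fixed and the $\omega_x$ are independent with common distribution $\nu$. The two families of \cite{Sa2} are the following.

\smallskip\noindent{\bf Example 1} (stretched antitrees). The shell $S_n=\{1,\dots,s_n\}\times\{1,2\}$ consists of $s_n$ disjoint edges with adjacency matrix $A_n$. The vectors $\Ups_n,\Phi_n$ are the normalized indicator functions of the two layers. A \emph{cell} is one edge, with matrix $h=\smat{\omega&1\\1&\omega'}$.

\smallskip\noindent{\bf Example 2} (homogeneous connecting modes). The shell is a disjoint union of $k$ blocks of sizes $s_{n,1},\dots,s_{n,k}$. Let $J_n:\CC^k\to\ell^2(S_n)$ map $e_i$ to the normalized indicator function of the $i$-th block. For a real symmetric $k\times k$ matrix $B$ and real unit vectors $\Ups,\Phi$ we set $A_n=J_nBJ_n^*$, $\Ups_n=J_n\Ups$ and $\Phi_n=J_n\Phi$. A \emph{cell} is one vertex, with $h=\omega$. The case $k=1$, $B=0$, $\Ups=\Phi=1$ gives the antitrees of \cite{Sa1}.

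\smallskip
To treat both at once, in Example~1 we put $k=2$, $B=0$, $\Ups=e_1$, $\Phi=e_2$ and $J_n=(\Ups_n\ \Phi_n)$. There we speak of a single block with $s_{n,1}=s_n$ cells. In both cases $V_n=V_n^c+J_nBJ_n^*$, where $V_n^c$ is the direct sum of the cell matrices. The matrix
\[
M_n(z)=J_n^*(V_n^c-z)^{-1}J_n
\]
is, block by block, the mean of $s_{n,i}$ independent copies of $(h-z)^{-1}$. The resolvent identity gives $T_n=T(M_n)$, where
\[
T(M)=\Tt\left(\pmat{\Ups^*\\ \Phi^*}M(\one+BM)^{-1}\pmat{\Ups&\Phi}\right).
\]
Let $f(z)=\EE(h-z)^{-1}$ and $F(z)=\EE M_n(z)$. Thus $F=f$ in Example~1 and $F=f\one$ in Example~2. Let $\varrho$ be the expected eigenvalue counting measure of $h$, so that $\varrho=\nu$ in Example~2. Finally, put
\[
\Delta(\lambda)=\Tr T(F(\lambda+i0)).
\]

\begin{assumptions}
{\rm (A1)} $\nu$ is not a point mass, and $s_{n,i}\to\infty$ for every $i$.

\noindent{\rm (A2)} None of the rational functions $\Ups^*(B-z)^{-1}\Phi$ and $e_i^*(B-z)^{-1}\Phi$ vanishes identically, and almost surely the channel is not broken. This is only required in Example~2.
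\end{assumptions}

Assumption (A2) is a connectivity condition. Expanding at $z=\infty$ shows that it holds if $B,\Ups,\Phi$ have non-negative entries and the graph of $B$ joins every index to the support of $\Phi$. In Example~1 the same expansion shows that the channel is never broken.

\subsection{The absolutely continuous spectrum}

The size of the fluctuations of $T_n$ turns out to be
\[
\eps_n(\lambda)=\sum_i\int\frac{s_{n,i}}{1+s_{n,i}^2(t-\lambda)^2}\,d\varrho(t).
\]
We also need the resonant set $\Rr$ and an intermediate set $\Zz$,
\[
\Rr=\{\lambda:\im F(\lambda+i0)\ne0\},\qquad \Zz=\Big\{\lambda\notin\Rr:\int(t-\lambda)^{-2}d\varrho(t)=\infty\Big\}.
\]

\begin{Theo}\label{th-ac}
Let $\Hh$ be the Anderson model of Example~1 or~2, and assume {\rm (A1)} and {\rm (A2)}.
\begin{enumerate}[{\rm (i)}]
\item If
\begin{equation}\label{eq-ratio}
\sup_{n,i}\big|\log(s_{n+1,i}/s_{n,i})\big|<\infty,
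\end{equation}
then, up to a null set,
\begin{equation}\label{eq-main}
\Sac=\Big\{\lambda\in\RR:\ |\Delta(\lambda)|<2\ \text{ and }\ \sum_n\eps_n(\lambda)<\infty\Big\}.
\end{equation}
Without \eqref{eq-ratio}, the two sides still agree almost everywhere outside $\Zz$.
\item If $\sum_{n,i}s_{n,i}^{-1}<\infty$, then almost surely there is no singular continuous spectrum in $\RR\setminus\supp\varrho$.
\end{enumerate}
\end{Theo}

\begin{rem}
(i) Off $\supp\varrho$ one has $\eps_n\asymp\sum_is_{n,i}^{-1}$. The intervals of \cite[Theorem~5]{Sa2} lie in the set $I=\{\lambda\notin\supp\varrho:|\Delta(\lambda)|<2\}$, which also contains the bands in all gaps of $\varrho$.

(ii) The set $\Zz$ is null if $\nu$ has finite support. It is also null if $\supp\nu$ is an interval on which $\nu$ has an almost everywhere positive density (for Example~1 see \eqref{eq-tau}). For such $\nu$, formula \eqref{eq-main} holds for all sequences $s_{n,i}\to\infty$. We do not know whether \eqref{eq-ratio} is needed on $\Zz$.

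(iii) Let $s_{n,i}\asymp n^{d-1}$, which is $d$-dimensional growth. For $d\le2$ the series in \eqref{eq-main} diverges. For $d>2$ and $0<|y|\le1$ one has $\sum_ns_{n,i}/(1+s_{n,i}^2y^2)\asymp|y|^{-d/(d-1)}$, and so
\[
\Sac=\Big\{\lambda:\ |\Delta(\lambda)|<2\ \text{ and }\ \int|t-\lambda|^{-d/(d-1)}\,d\varrho(t)<\infty\Big\}.
\]

(iv) There can be absolutely continuous spectrum inside $\supp\nu$. On antitrees $\Delta=-1/f$. Let $\nu=\sum_jp_j\delta_{t_j}$ with $\sum_j\sqrt{p_j}<\infty$. Deleting intervals of length $\eta\sqrt{p_j}$ around the $t_j$ and integrating shows that $\Zz$ is null. If $\sum_ns_n^{-1}<\infty$, then $\Sac=\{|f|>1/2\}$. By Boole's identity \cite{AW2} this set has measure exactly $4$, even if $\supp\nu=\RR$ and $I$ is empty.

(v) Inside $\supp\nu$ the critical dimension can be any number larger than $2$. For $0<a<1$ let $\nu$ be proportional to $\sum_j2^{-(1+a)j}\sum_{l=1}^{2^j}\delta_{l2^{-j}}$. For $p>1$ and almost every $\lambda\in[0,1]$, the Borel--Cantelli lemma shows that $\int|t-\lambda|^{-p}d\nu(t)<\infty$ precisely if $p<1+a$. So on antitrees, $\Sac\cap[0,1]$ has positive measure precisely if $d>1+1/a$.
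\end{rem}

\subsection{The singular spectrum}

\begin{Theo}\label{th-sing}
In addition to {\rm (A1)} and {\rm (A2)}, let $\nu$ have a bounded density and let $\int|t|^qd\nu(t)<\infty$ for some $q>0$. Suppose that $\kappa=\lim_nn^{-1}\log s_{n,i}\in[0,\infty]$ exists and does not depend on $i$.

For almost every $\lambda\in\Rr$, the matrices $T_n$ converge in distribution, and products of independent matrices with the limit law have a Lyapunov exponent $\gamma(\lambda)\in(0,\infty)$. Almost surely $\supp\varrho$ is contained in the spectrum, and the spectrum is
\begin{enumerate}[{\rm (i)}]
\item purely absolutely continuous in $\Sac$,
\item pure point in $\{\lambda\in\Rr:2\gamma(\lambda)>\kappa\}$,
\item purely singular continuous in $\{\lambda\in\Rr:2\gamma(\lambda)<\kappa\}$.
\end{enumerate}
Every fixed null set almost surely has spectral projection zero.
\end{Theo}

\begin{rem}
(i) Suppose also that the density is almost everywhere positive on the interval $\supp\nu$, and that the growth is $d$-dimensional with $d>2$. Then $\kappa=0$ and $\Rr=\supp\varrho$ up to a null set. Theorems~\ref{th-ac} and~\ref{th-sing} now give the entire phase diagram: at every disorder strength, the spectrum is purely absolutely continuous in $I$ and pure point outside $I$.

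(ii) On antitrees the limit law is that of the Lloyd model, whose exponent is known \cite{Th}:
\[
4\cosh\gamma(\lambda)=|2+1/f(\lambda+i0)|+|2-1/f(\lambda+i0)| .
\]
Let $\nu$ be uniform on $[-\sigma,\sigma]$. Then $I=\{\sigma<|\lambda|<\sigma\coth(\sigma/2)\}$, so in the situation of (i) there are mobility edges at $\pm\sigma$ for every $\sigma>0$. Moreover, $\sinh\gamma(0)=\sigma/\pi$, and $\gamma(\lambda)\to0$ as $|\lambda|\uparrow\sigma$. Hence all three spectral types occur if $0<\kappa<\infty$ and $\sigma$ is large.

(iii) Conjecture~1 of \cite{Sa1} asserts that on every antitree, the spectrum in a given compact interval is pure point at large disorder. By Theorem~\ref{th-sing} this is true if $s_n\to\infty$ subexponentially and the density is bounded, and positive near $0$. It is false in general. For $s_n=2^{n^2}$ and the uniform distribution, the spectrum in $[-\sigma,\sigma]$ is purely singular continuous for every $\sigma$.

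(iv) We make no claim on the critical set $\{2\gamma=\kappa\}$ if it has positive measure, nor on the singular spectrum inside $\supp\varrho$ when $\nu$ is singular.
\end{rem}

\subsection{General shells}

Away from the spectra of the shells, no special structure is needed.

\begin{Theo}\label{th-lattice}
Let the $S_n$ be finite graphs in which all balls of radius $r$ have at most $C(1+r)^C$ points. Let $A_n$ be adjacency matrices with uniformly bounded real weights, let $\nu$ be compactly supported, and let the channel almost surely not be broken. Suppose that $[a,b]$ has distance at least $c>0$ from the spectrum of $V_n$, for all $n$ and all potentials with values in $\supp\nu$. Suppose further that
\[
\sum_n\big(\|\Ups_n\|_4^4+\|\Phi_n\|_4^4\big)<\infty,\qquad \sum_n\max_{[a,b]}\|\EE g_{n+1}-\EE g_n\|<\infty,
\]
and that $\Tt(\lim_n\EE g_n)$ is defined and has trace in $(-2,2)$ throughout $[a,b]$. Then almost surely $[a,b]$ is contained in the spectrum, and the spectrum in $(a,b)$ is purely absolutely continuous apart from finitely many eigenvalues.
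\end{Theo}

\begin{rem}
Take lattice slabs $S_n=\{1,\dots,\ell\}\times(\ZZ/(n+2)\ZZ)^{d-1}$ with $d\ge3$ and any thickness $\ell$. Let $\Ups_n,\Phi_n$ be the normalized indicator functions of the two faces. We check in Section~\ref{sec-lattice} that at small disorder the theorem applies to any given compact subinterval of $\big(2d-2+2\cos\frac{\pi}{\ell+1},\,2d\big)$. Energies inside the spectra of such shells remain open.
\end{rem}

\section{Green's function identities}

In this section $\Hh$ is a fixed operator of the form \eqref{eq-H}. We use two results of \cite{Sa2}.

\smallskip\noindent{\bf (S1)} \cite[Theorem~2(i)]{Sa2}. The spectral measure of $\Ups_1$ is the sum of a positive point measure and the weak limit of $\pi^{-1}\|T_{0,n}(\lambda)e_1\|^{-2}d\lambda$.

\smallskip\noindent{\bf (S2)} \cite[Theorem~3 and Proposition~1.2]{Sa2}. If $\liminf_n\int_a^b\|T_{0,n}\|^4d\lambda<\infty$, then $[a,b]$ lies in the spectrum. In $(a,b)$ the spectrum is then purely absolutely continuous outside the eigenvalues of the $V_n$ and the zeros of the $\beta_n$.

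\smallskip
Let $G(z)=(\Hh-z)^{-1}$, and let $G_n(z)$ be the resolvent of the restriction $\Hh_{\le n}$ to the first $n$ shells. Let $m_n(z)$ be the diagonal resolvent element at $\Ups_{n+1}$ of the restriction of $\Hh$ to the remaining shells. Matrices act on the Riemann sphere by M\"obius transformations. Schur complements give
\begin{gather}
m_{n-1}=\alpha_n+\frac{\beta_n^2m_n}{1-\delta_nm_n}=T_n^{-1}\cdot m_n,\label{eq-rec}\\
G(x,x)=G_n(x,x)+\frac{G_n(x,\Phi_n)^2\,m_n}{1-G_n(\Phi_n,\Phi_n)\,m_n},\qquad x\in S_1\cup\dots\cup S_n .\label{eq-G}
\end{gather}
At real energies, $m_n$ and $G$ stand for the boundary values from above.

\begin{lemma}\label{lem-det}
The set $\Sigma=\{\lambda:\im m_0(\lambda)>0\}$ is an essential support of the absolutely continuous spectrum of $\Hh$. Up to null sets it equals $\{\im m_n>0\}$ for every $n$, and it contains $\{\sup_n\|T_{0,n}\|<\infty\}$. Moreover, with an absolute constant $C$,
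\begin{equation}\label{eq-weak}
\big|\{\lambda:\ |m_n|>t\ \text{ or }\ \im m_n<t^{-2}\im m_0\}\big|\le C/t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-rec} the sets $\{\im m_n>0\}$ agree almost everywhere. By \eqref{eq-G} every $G(x,x)$ is real almost everywhere outside $\Sigma$. By (S1) the spectral measure of $\Ups_1$ dominates $\pi^{-1}(\sup_n\|T_{0,n}\|)^{-2}d\lambda$. This proves all statements except \eqref{eq-weak}.

The vector $\Psi=-G\Ups_1$ solves \eqref{eq-transfer} with $\xi_0=(m_0,1)^\top$ and $\xi_n=\tilde x_n(m_n,1)^\top$, where $\tilde x_n=-G(\Phi_n,\Ups_1)$. Since $T_{0,n}\in\SL(2,\RR)$, we get $\im m_0=|\tilde x_n|^2\im m_n$. Both $m_n$ and $\tilde x_n$ are Stieltjes transforms of measures of total variation at most one. So \eqref{eq-weak} follows from the weak $L^1$ bound for such transforms.
\end{proof}

\section{Independent shells}\label{sec-indep}

Now let the $V_n$ be independent. We pass freely between ``almost surely, for almost every $\lambda$'' and the reverse order, by Fubini's theorem. The variable $m_n$ is independent of the first $n$ shells. By Lemma~\ref{lem-det} and Kolmogorov's zero-one law, for almost every $\lambda$ the event $\im m_0(\lambda)>0$ has probability $0$ or $1$. We let $\Sac$ be the set where it has probability $1$. The hyperbolic distance on the upper half plane $\CC^+$ is denoted by $\dH$.

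\begin{lemma}\label{lem-centre}
For almost every $\lambda\in\Sac$ there are non-random points $\zeta_n\in\CC^+$ such that:
\begin{enumerate}[{\rm (i)}]
\item $\dH(m_n,\zeta_n)\to0$ in probability;
\item for some compact $K\subset\CC^+$ and infinitely many $L$, there are infinitely many $n$ with $\zeta_n,\zeta_{n+1},\zeta_{n+L}\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\CC^+$-valued variables $y_n$, depending only on the first $n$ shells, with $\dH(m_0,y_n)\to0$ in probability. By \eqref{eq-rec}, $\dH(m_n,T_{0,n}\cdot y_n)=\dH(m_0,y_n)$. As $m_n$ and $T_{0,n}\cdot y_n$ are independent, fixing a suitable value $\zeta_n$ of the latter gives (i).

Let $E\subset\Sac$ be bounded and let $\eta>0$. By \eqref{eq-weak} there is a compact $K_0\subset\CC^+$ such that $\int_E\PP(m_n\notin K_0)\,d\lambda\le\eta$ for all $n$. The sets $E_n=\{\lambda\in E:\PP(m_n\in K_0)\ge\frac12\}$ satisfy $|E\setminus E_n|\le2\eta$. By Fatou's lemma, $\limsup_L\limsup_n(E_n\cap E_{n+1}\cap E_{n+L})$ covers $E$ up to measure $6\eta$. If $\lambda\in E_n$ and $n$ is large, depending on $\lambda$, then (i) puts $\zeta_n$ within distance $1$ of $K_0$. Letting $\eta\to0$ proves (ii).
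\end{proof}

The next lemma bounds the total amount of randomness on $\Sac$. A prime denotes an independent copy.

\begin{lemma}\label{lem-var}
Let $\lambda$ and $\zeta_n$ be as in Lemma~\ref{lem-centre}, and put
\[
D_n=\EE\min\{1,\dH(T_n^{-1}\cdot\zeta_n,\,T_n'^{-1}\cdot\zeta_n)\}^2,\qquad \tilde D_n=\EE\min\{1,\|T_nT_n'^{-1}-\one\|\}^2 .
\]
For every compact $K\subset\CC^+$ and every $C_0>0$, the sum of $D_n$ over all $n$ with $\zeta_n\in K$ and $\tilde D_n\le C_0D_n$ is finite.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth and non-increasing on $[1,\infty)$, with $\chi'(1)<0$ and support in $[1,\cosh1]$. Put $\varphi(y,\zeta)=\chi(\cosh\dH(y,\zeta))$ and $\varphi_n(y)=\EE\varphi(y,m_n)$. The $\varphi_n$ form a bounded sequence in $L^2(\CC^+)$, taken with respect to hyperbolic area. By \eqref{eq-rec} and independence, $\varphi_{n-1}=\EE(\varphi_n\circ T_n)$. Composition with a M\"obius map is unitary, so
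\begin{equation}\label{eq-tele}
\sum_n\EE\|\varphi_n\circ T_n-\varphi_n\circ T_n'\|^2=2\sum_n\big(\|\varphi_n\|^2-\|\varphi_{n-1}\|^2\big)<\infty .
\end{equation}

Let $U$ be the unit ball around $\zeta$. Then
\[
\|\varphi(\cdot,\zeta')-\varphi(\cdot,\zeta)\|_{L^2(U)}\ge c\min\{1,\dH(\zeta,\zeta')\}.
\]
Indeed, the left side vanishes only at $\zeta'=\zeta$, does so to first order, and is constant for distant $\zeta'$. By Lemma~\ref{lem-centre}(i), the supremum and the hyperbolic Lipschitz constant of $\varphi_n-\varphi(\cdot,\zeta_n)$ tend to zero. Integrating only over the unit ball around $\zeta_n\in K$, we obtain, uniformly in $R\in\SL(2,\RR)$,
\[
\|\varphi_n\circ R-\varphi_n\|\ge c\min\{1,\dH(R^{-1}\cdot\zeta_n,\zeta_n)\}-o(1)\min\{1,\|R-\one\|\}.
\]
Take $R=T_nT_n'^{-1}$. The $n$-th term on the left of \eqref{eq-tele} is then at least $cD_n-o(1)\tilde D_n$, which proves the claim.
\end{proof}

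We call $R\in\SL(2,\RR)$ elliptic if $|\Tr R|<2$. The following is a variant of \cite[Lemma~6.1]{Sa2} which allows a slowly varying centre.

\begin{lemma}\label{lem-prod}
Let $R_n$ lie in a compact set of elliptic matrices. Let $\hat T_n$ be independent, uniformly bounded real matrices with
\[
\|\EE\hat T_n-R_n\|+\EE\|\hat T_n-R_n\|^2+\|R_{n+1}-R_n\|\le b_n .
\]
Then $\EE\|\hat T_n\cdots\hat T_{l+1}\|^4\le C\exp(C\sum_{l<j\le n}b_j)$. If $\sum_nb_n<\infty$, then $\sup_n\|\hat T_n\cdots\hat T_{l+1}\|<\infty$ almost surely.
\end{lemma}

\begin{proof}
The quadratic form $Q_n(y)=|\det(y,R_ny)|$ on $\RR^2$ is invariant under $R_n$. It satisfies $Q_n(y)\asymp|y|^2$ and $Q_{n+1}\le(1+Cb_n)Q_n$. Expanding in $\hat T_n-R_n$ gives $\EE Q_n(\hat T_ny)^2\le(1+Cb_n)Q_n(y)^2$. Therefore
\[
Q_{n+1}(\hat T_n\cdots\hat T_{l+1}y)^2\prod_{l<j\le n}(1+Cb_j)^{-3}
\]
is a non-negative supermartingale. Both claims follow.
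\end{proof}

\begin{lemma}\label{lem-pure}
Suppose that $T_n=\Gamma(Y_n)$ on $[a,b]$, where the $Y_n$ are independent, continuous, real matrix valued functions with
\[
\sum_n\Big(\EE\max_{[a,b]}\|Y_n-\EE Y_n\|^2+\max_{[a,b]}\|\EE Y_{n+1}-\EE Y_n\|\Big)<\infty .
\]
Let $\Gamma$ be smooth and elliptic near the range of $\lim_n\EE Y_n$. Then almost surely $[a,b]$ lies in the spectrum and there is no singular continuous spectrum in $(a,b)$.
\end{lemma}

\begin{proof}
Fix a small $r>0$ and let $\Omega_n$ be the event $\max_{[a,b]}\|Y_n-\EE Y_n\|\le r$. For large $n$ put $R_n=\Gamma(\EE Y_n)$, and let $\hat T_n$ equal $T_n$ on $\Omega_n$ and $R_n$ otherwise. By Taylor's formula and Chebyshev's inequality, Lemma~\ref{lem-prod} applies uniformly on $[a,b]$ with summable $b_n$. By Fatou's lemma, $\liminf_n\int_a^b\|\hat T_n\cdots\hat T_{l+1}\|^4d\lambda<\infty$ almost surely, for every large $l$.

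By Borel--Cantelli, $\Omega_n$ holds for all $n$ beyond a random index $l$. The matrix $T_{0,l}$ is bounded on closed intervals which avoid a finite set. Now apply (S2) to these intervals.
\end{proof}

\section{Resonances within a shell}

We return to Examples 1 and 2. Write $X=(h-\lambda)^{-1}=\sum vv^*/(t-\lambda)$, where the sum runs over the eigenvalues $t$ of a cell and $v$ is the corresponding real unit eigenvector. In Example~1 the two eigenvalues differ by at least $2$. Hence in both examples
\begin{equation}\label{eq-rank}
X=\pm\|X\|\,vv^*+O(1)\quad\text{for some unit vector }v .
\end{equation}

Let $\hat\varrho$ be the expected counting measure of the pairs $(t,\pm v)$. Apply Lebesgue's differentiation theorem with a countable dense set of continuous functions of $\pm v$. For almost every $\lambda$ this yields the bound $\varrho([\lambda-r,\lambda+r])\le Cr$ and a finite measure $\tau_\lambda$ on the directions with the following property. The image of $s\hat\varrho$ under $t\mapsto y=s(t-\lambda)$ converges vaguely to $dy\otimes\tau_\lambda$ as $s\to\infty$. In particular $\im f(\lambda+i0)=\pi\int vv^*d\tau_\lambda$, so $\lambda\in\Rr$ precisely if $\tau_\lambda\ne0$.

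We call such a $\lambda$ \emph{regular} if, in addition:
\begin{itemize}
\item $F=F(\lambda+i0)$ exists, $T(F)$ is defined and $\Delta(\lambda)\ne\pm2$;
\item in Example~2, no entry of $(\one+BF)^{-1}\Phi$ vanishes;
\item almost surely all $T_n$ and $m_n$ exist at $\lambda$.
\end{itemize}
Almost every $\lambda$ is regular. This follows from (A2) and the Lusin--Privalov uniqueness theorem. Note that the off-diagonal element $\beta$ belonging to $F(z)$ is not identically zero, and that $\Tr T(F(z))\to\infty$ as $z\to i\infty$.

\begin{lemma}\label{lem-limit}
For regular $\lambda$, the matrices $M_n(\lambda)$ converge in distribution to some $M_\infty$. If $\lambda\notin\Rr$, then $M_\infty=F$. If $\lambda\in\Rr$, then $M_\infty$ has a density on an affine space $\Ll$. In Example~1, $\Ll=\re F+{\rm span}\{vv^*:v\in\supp\tau_\lambda\}$. In Example~2, $\Ll$ consists of all real diagonal matrices.
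\end{lemma}

\begin{proof}
We claim that for real symmetric $\Xi$ and real $s\to\infty$,
\begin{equation}\label{eq-char}
s\big(\EE e^{i\Tr(\Xi X)/s}-1\big)\longrightarrow i\Tr\big(\Xi\re f(\lambda+i0)\big)-\pi\int|v^*\Xi v|\,d\tau_\lambda .
\end{equation}
In Example~1 the exponential is a product $e^{ia}e^{ib}$ with one factor for each eigenvalue. One eigenvalue has distance at least $1$ from $\lambda$, so $s\,\EE|(e^{ia}-1)(e^{ib}-1)|\le C\,\EE\min\{1,\|X\|/s\}\to0$. Up to $o(1)$, the left side of \eqref{eq-char} is therefore, in both examples,
\[
i\Tr\big(\Xi\re f(\lambda+i/s)\big)+s\int\Big(e^{iv^*\Xi v/y}-1-\frac{iy\,v^*\Xi v}{1+y^2}\Big)d\hat\varrho,\qquad y=s(t-\lambda).
\]
The integrand is bounded by $C/(1+y^2)$ and is continuous for $y\ne0$. Its integral with respect to $dy$ equals $-\pi|v^*\Xi v|$. This gives \eqref{eq-char}.

Thus the characteristic function of the mean of $s$ copies of $X$ converges to the exponential of the right side of \eqref{eq-char}. On the span of the $vv^*$ with $v\in\supp\tau_\lambda$, the last integral in \eqref{eq-char} is a norm, and on the orthogonal complement it vanishes. Fourier inversion gives the density. In Example~2 the blocks are independent.
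\end{proof}

We need the dependence of the recursion \eqref{eq-rec} on $M$. With $B_\zeta=B-\zeta\Phi\Phi^*$ put
\[
\Theta(M,\zeta)=T(M)^{-1}\cdot\zeta=\Ups^*M(\one+B_\zeta M)^{-1}\Ups,\qquad \psi=\psi(M,\zeta)=(\one+B_\zeta M)^{-1}\Ups .
\]
For real symmetric $M$ and a real vector $v$, the resolvent identity gives
\begin{equation}\label{eq-theta}
\Theta(M+t\,vv^*,\zeta)-\Theta(M,\zeta)=\frac{t\,(v^*\psi)^2}{1+t\,v^*(\one+B_\zeta M)^{-1}B_\zeta v}.
\end{equation}
So the differential of $\Theta$ in $M$ is $Y\mapsto\psi^\top Y\psi$. Moreover
\begin{equation}\label{eq-psi}
\psi=(\one+BM)^{-1}\Big(\Ups+\frac{\beta\zeta}{1-\delta\zeta}\,\Phi\Big),
\end{equation}
and the coefficient of $\Phi$ is not real if $\beta\ne0$ and $\zeta\in\CC^+$.

Call all real unit vectors \emph{admissible} in Example~1, and the vectors $e_i$ in Example~2. For regular $\lambda\notin\Rr$, \eqref{eq-psi} shows that
\begin{equation}\label{eq-visible}
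|v^*\psi(M,\zeta)|\ge c\qquad\text{for admissible $v$, real $M$ near $F$, and $\zeta$ in a compact subset of $\CC^+$.}
\end{equation}
In Example~2 we identify a cell resolvent $X$ in block $i$ with $Xe_ie_i^*$.

\begin{lemma}\label{lem-fluct}
Let $\lambda\notin\Rr$ be regular. Then $\eps_n\to0$, and the following hold for large $n$.
\begin{enumerate}[{\rm (i)}]
\item There are non-random $R_n\to T(F)$ and events $\Omega_n$, depending only on the $n$-th shell, with this property. The matrices $\hat T_n$, equal to $T_n$ on $\Omega_n$ and to $R_n$ otherwise, are uniformly bounded, and
\[
\PP(\Omega_n^c)+\|\EE\hat T_n-R_n\|+\EE\|\hat T_n-R_n\|^2\le C\eps_n .
\]
\item If \eqref{eq-ratio} holds or $\lambda\notin\Zz$, then $\|R_{n+1}-R_n\|\le C(\eps_n+\eps_{n+1})$.
\item Uniformly for $\zeta$ in a compact subset of $\CC^+$,
\[
\EE\min\{1,\dH(T_n^{-1}\cdot\zeta,\,T_n'^{-1}\cdot\zeta)\}^2\ge c\,\eps_n .
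\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(s)=\Tr\im f(\lambda+i/s)$. Then $\eps_n=\sum_iu(s_{n,i})\to0$. Since $\|X\|^{-1}$ is the distance from $\lambda$ to the spectrum of $h$,
\begin{equation}\label{eq-u}
u(s)\asymp s^{-1}\,\EE\min\{\|X\|^2,s^2\}.
\end{equation}
Fix $\theta\in(0,1]$. We claim that
\begin{equation}\label{eq-mean}
\big\|\EE(X;\|X\|\le\theta s)-\re f(\lambda+i/s)\big\|\le C_\theta\,u(s).
\end{equation}
Put $\eta=1/s$. On the event $\|X\|\le\theta s$ use $|y^{-1}-y/(y^2+\eta^2)|\le\eta/(y^2+\eta^2)$, which holds for $|y|\ge\eta$. On the complement use $|y|/(y^2+\eta^2)\le s$ and \eqref{eq-u}. This proves \eqref{eq-mean}. The estimates \eqref{eq-u} and \eqref{eq-mean} also hold for $\lambda\in\Rr$.

Call a cell in block $i$ of shell $n$ \emph{large} if $\|X\|>\theta s_{n,i}$, and put
\[
p_n=\sum_is_{n,i}\,\PP(\|X\|>\theta s_{n,i}),\qquad \sigma_n^2=\sum_is_{n,i}^{-1}\,\EE(\|X\|^2;\|X\|\le\theta s_{n,i}).
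\]
By \eqref{eq-u}, $p_n+\sigma_n^2\asymp\eps_n$, with constants depending on $\theta$. Conditionally on the absence of large cells, the cells remain independent. Under this conditioning write $M_n=F_n+Y$ with $\EE Y=0$. The centred summands of $Y$ have norm at most $2\theta$. So for large $n$, with $C$ independent of $\theta$,
\begin{equation}\label{eq-Y}
\EE\|Y\|^2\le C\sigma_n^2,\qquad \EE\|Y\|^4\le C(\sigma_n^4+\theta^2\sigma_n^2).
\end{equation}
By \eqref{eq-mean}, the $i$-th block of $F_n$ is $\re f(\lambda+i/s_{n,i})+O(\eps_n)$. In particular $F_n\to F$.

(i) Take $\theta=1$ and $R_n=T(F_n)$. Let $\Omega_n$ be the event that no cell is large and $\|M_n-F_n\|\le r$, for a small fixed $r$. The bounds follow from \eqref{eq-Y}, Chebyshev's inequality and Taylor's formula.

(ii) If $s'\asymp s$, the resolvent identity gives $\|f(\lambda+i/s)-f(\lambda+i/s')\|\le Cu(s)$. This settles the case \eqref{eq-ratio}. If $\lambda\notin\Zz$, then $u(s)\asymp1/s$ and $\|f(\lambda+i/s)-f(\lambda+i0)\|\le C/s$, so $\|F_n-F\|\le C\eps_n$.

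(iii) Let $Z=\min\{1,\dH(\Theta(M_n,\zeta),\Theta(M_n',\zeta))\}$. We show that $\EE Z^2\ge c\sigma_n^2$ and $\EE Z^2\ge cp_n$ for a suitable fixed $\theta$.

First condition on the event that neither copy has a large cell. Its probability tends to $1$. Let $\phi$ be the differential of $\Theta(\cdot,\zeta)$ at $F_n$. By Taylor's formula,
\begin{equation}\label{eq-Z}
Z\ge c\,|\phi(Y-Y')|-C(\|Y\|^2+\|Y'\|^2).
\end{equation}
Here we increase $C$ so that the right side is negative when $Y$ or $Y'$ is not small.

Next we bound the variance of $\phi(X)$ from below. Let $\mu=\EE(\phi(X)\mid\|X\|\le t)$, which stays bounded as $t\to\infty$ by \eqref{eq-mean}. Resampling one potential changes $X$ by a multiple of $vv^*$ with admissible $v$. By (A1) this multiple is non-zero with positive probability. Hence \eqref{eq-visible} gives $\EE(|\phi(X)-\mu|^2;\|X\|\le t)\ge c$ for large $t$. By \eqref{eq-rank} and \eqref{eq-visible}, also $|\phi(X)-\mu|\ge c\|X\|$ once $\|X\|$ exceeds a fixed constant. Together,
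\[
\EE\big(|\phi(X)-\mu|^2;\|X\|\le t\big)\ge c\,\EE\big(\|X\|^2;\|X\|\le t\big)\qquad\text{for large }t .
\]
Summing over the cells gives $\EE|\phi(Y-Y')|^2\ge c\sigma_n^2$, with $c$ independent of $\theta$. By \eqref{eq-Y} and \eqref{eq-Z}, $\EE Z^2\ge c\sigma_n^2-C(\sigma_n^4+\theta^2\sigma_n^2)$. We fix $\theta$ small and obtain the first bound.

With probability at least $p_n/2$, the first copy has exactly one large cell and the second has none. Condition on this event and on the position and value of the large cell. By \eqref{eq-rank}, $M_n=M^0+t\,vv^*$ with $|t|>\theta$ and admissible $v$. By \eqref{eq-Y}, $M^0$ and $M_n'$ tend to $F$ in probability, uniformly in the conditioning. So \eqref{eq-theta} and \eqref{eq-visible} give $|\Theta(M_n,\zeta)-\Theta(M_n',\zeta)|\ge c$ with conditional probability tending to $1$, while $\Theta(M_n',\zeta)$ stays in a compact subset of $\CC^+$. Hence $\EE Z^2\ge cp_n$.
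\end{proof}

\section{Proof of Theorem~\ref{th-ac}}

\begin{proof}[Proof of part {\rm (i)}]
Let $\lambda$ be regular, and suppose that \eqref{eq-ratio} holds or $\lambda\notin\Zz$.

Assume first that $|\Delta(\lambda)|<2$ and $\sum_n\eps_n<\infty$. Then $\eps_n\to0$, so $\lambda\notin\Rr$. By Lemma~\ref{lem-fluct}(i) and Borel--Cantelli, almost surely $T_n=\hat T_n$ for all large $n$. Lemma~\ref{lem-fluct}(i),(ii) and Lemma~\ref{lem-prod} then give $\sup_n\|T_{0,n}\|<\infty$ almost surely. By Lemma~\ref{lem-det}, almost every such $\lambda$ lies in $\Sac$.

Conversely, let $\lambda\in\Sac$, with $\zeta_n$ and $K$ as in Lemma~\ref{lem-centre}.

\smallskip\noindent{\bf Claim 1: $\lambda\notin\Rr$.}
Suppose $\lambda\in\Rr$. Along a subsequence, $\zeta_{n-1}\to\zeta'$ and $\zeta_n\to\zeta$ with $\zeta,\zeta'\in\CC^+$. Passing to the limit in $m_{n-1}=\Theta(M_n,m_n)$ gives $\Theta(M_\infty,\zeta)=\zeta'$ almost surely. By Lemma~\ref{lem-limit}, the rational function $\Theta(\cdot,\zeta)$ is then equal to $\zeta'$ on $\Ll$. In Example~2 this contradicts $\Theta(0,\zeta)=0$. In Example~1, $\im\zeta'>0$ and \eqref{eq-rec} force $\beta\ne0$ on $\Ll$. Then $v^*\psi\ne0$ by \eqref{eq-psi}. So by \eqref{eq-theta}, $\Theta$ is not constant in the direction $vv^*$ for $v\in\supp\tau_\lambda$, again a contradiction.

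\smallskip\noindent{\bf Claim 2: $|\Delta(\lambda)|<2$.}
By Claim~1 and Lemma~\ref{lem-limit}, $T_n\to T(F)$ in probability. Since $m_{n+L}=T_{n,n+L}\cdot m_n$, Lemma~\ref{lem-centre} shows that $T(F)^L\cdot K$ meets $K$ for infinitely many $L$. This is impossible if $|\Delta(\lambda)|>2$, and $\Delta(\lambda)=\pm2$ is excluded by regularity.

\smallskip\noindent{\bf Claim 3: $\sum_n\eps_n<\infty$.}
Suppose not. Take a large $N$ with $\zeta_N\in K$, and let $N'$ be minimal with $\sum_{N<n\le N'}\eps_n\ge1$. This sum is at most $2$. By Lemma~\ref{lem-fluct}(i), the events $\Omega_n$, $N<n\le N'$, all occur with probability at least some $c_0>0$ independent of $N$. By Lemma~\ref{lem-prod} and Markov's inequality there is a $t$, independent of $N$, with
\[
\PP(\|T_{N,n}\|\le t)\ge c_0/2\qquad\text{for each }N<n\le N' .
\]
For large $N$, the event that $\dH(m_N,\zeta_N)\le1$ and $\dH(m_n,\zeta_n)\le1$ has probability larger than $1-c_0/2$. So the two events intersect. On the intersection $\dH(\zeta_n,T_{N,n}\cdot\zeta_N)\le2$. Hence all $\zeta_n$ with $N<n\le N'$ lie in a compact set $K'$ which does not depend on $N$.

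For these $n$, Lemma~\ref{lem-fluct}(iii) gives $D_n\ge c\eps_n$, and Lemma~\ref{lem-fluct}(i) gives $\tilde D_n\le C\eps_n$. Thus the indices $N<n\le N'$ contribute at least $c$ to the series in Lemma~\ref{lem-var}. As $N$ can be arbitrarily large, this contradicts its convergence.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
The points of $\RR\setminus\supp\varrho$ where $T(F)$ is undefined or has trace $\pm2$ form a countable set. It therefore suffices to treat a neighbourhood of any other point $\lambda_0$. On a complex disc around $\lambda_0$ the cell resolvents are analytic and uniformly bounded. By independence and the mean value property,
\[
\EE\max_{z\in U}\|M_n(z)-F(z)\|^2\le C\sum_is_{n,i}^{-1}
\]
on a smaller disc $U$. If $|\Delta(\lambda_0)|<2$, we apply Lemma~\ref{lem-pure} with $Y_n=M_n$.

If $|\Delta(\lambda_0)|>2$, then $T(F(\lambda_0))^{-1}$ maps a small closed spherical disc $\mathcal D$ around its attracting fixed point into the interior of $\mathcal D$. Almost surely $M_n\to F$ uniformly on $U$. After shrinking $U$, we have $T_n(z)^{-1}\cdot\mathcal D\subset\mathcal D$ for $z\in U$ and all $n$ beyond some $l$. For a real $p\in\mathcal D$, the function $T_{l,n}(z)^{-1}\cdot p$ is the diagonal resolvent element at $\Ups_{l+1}$ of a self-adjoint truncation to the shells $l+1,\dots,n$. By strong resolvent convergence it tends to $m_l(z)$ for non-real $z$. By Montel's theorem $m_l$ is meromorphic in $U$. So is every $G(x,x)$, by \eqref{eq-rec} and \eqref{eq-G}. Hence the spectrum in $U\cap\RR$ is pure point.
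\end{proof}

\section{Proof of Theorem~\ref{th-sing}}

\subsection{The Lyapunov exponent}

Let $\nu'$ be the density of $\nu$. In Example~1, an eigenvalue $t$ with eigenvector proportional to $(1,r)^\top$ determines $(\omega,\omega')=(t-r,t-1/r)$. A change of variables gives, for almost every $\lambda$,
\begin{equation}\label{eq-tau}
d\tau_\lambda(r)=\nu'(\lambda-r)\,\nu'(\lambda-1/r)\,(1+r^{-2})\,dr .
\end{equation}
In particular $\tau_\lambda$ has no atoms. So for almost every $\lambda\in\Rr$, the space $\Ll$ consists of all real symmetric matrices in Example~1 and of all real diagonal matrices in Example~2. Fix such a regular $\lambda$. Since $T$ is a rational function, $T_n\to T(M_\infty)$ in distribution.

\begin{lemma}\label{lem-tail}
There is an $a>0$ such that $\PP(\|M_n\|>t)\le C/t$ and $\PP(\|T_n\|>t)\le Ct^{-a}$ for all $t\ge1$ and all large $n$.
\end{lemma}

\begin{proof}
The functions $u(s)$ and $f(\lambda+i/s)$ are bounded for $s\ge1$. Truncate the cell resolvents of block $i$ at the level $ts_{n,i}$. By \eqref{eq-u} and \eqref{eq-mean}, the truncation has an effect with probability at most $C/t$, and the truncated average has bounded mean and variance at most $Ct$. Chebyshev's inequality gives the first bound.

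Let $W=1-(\omega-\lambda)(\omega'-\lambda)$ in Example~1 and $W=\omega-\lambda$ in Example~2. Then $1/W$ is the off-diagonal entry of $X$, respectively $X$ itself. If a variable $W$ has a density bounded by $A$, then the $p$-th power of the density of $1/W$ has integral at most $A^{p-1}\EE|W|^{2p-2}$. In Example~1 we use this conditionally on $\omega'$, with $A=C/|\omega'-\lambda|$, and then apply Jensen's inequality. In both examples, $1/W$ has a density in $L^p$ for some $p>1$.

By the Hausdorff--Young inequality, its characteristic function $\varphi$ lies in $L^{p'}$ for a finite $p'$. By \eqref{eq-char} and \eqref{eq-tau}, $|\varphi(r)|\le e^{-c|r|}$ near $0$. Away from $0$ we have $|\varphi|\le1-c$. So for large $s$, the mean of $s$ copies of $1/W$ has a density bounded by $s\int|\varphi(r)|^sdr\le C$.

Now write $T(M)=P(M)/Q(M)$ with polynomials $P$ and $Q\not\equiv0$. In Example~1, $Q$ is the off-diagonal entry of $M$. In Example~2, $Q$ is a polynomial in the $k$ independent diagonal entries. In both cases the variables of $Q(M_n)$ have a uniformly bounded joint density. For $t\ge1$, the part of a cube of side $2t$ about the origin where $|Q|<\eta$ has volume at most $Ct^k\eta^{c}$. Hence $\PP(|Q(M_n)|<\eta)\le C/t+Ct^k\eta^c$. Choosing $t$ as a small negative power of $\eta$ and using the first bound for $P(M_n)$ finishes the proof.
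\end{proof}

\begin{lemma}\label{lem-lyap}
The exponent $\gamma=\gamma(\lambda)$ is positive and finite. Almost surely $n^{-1}\log\|T_{0,n}\|\to\gamma$, and there is a solution of $\xi_n=T_n\xi_{n-1}$ with $n^{-1}\log|\xi_n|\to-\gamma$.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma~\ref{lem-tail}. We use Furstenberg's theorem in the following form (see \cite[Part~A, Chapters II and III]{BL} and \cite{FK}). Let a law on $\SL(2,\RR)$ have a finite logarithmic moment, and let its support generate a non-compact, strongly irreducible group. Then $\gamma>0$, and the product $P_L$ of $L$ independent matrices satisfies $L^{-1}\EE\log|P_Ly|\to\gamma$ uniformly in unit vectors $y$.

If the hypothesis on the group failed for $T(M_\infty)$, some finite subset of $\CC^+\cup\RR\cup\{\infty\}$ would be invariant. Suppose it contains a point $\zeta\ne\infty$. Then $\Theta(M_\infty,\zeta)$ takes finitely many values, so the rational function $\Theta(\cdot,\zeta)$ is constant on $\Ll$. But its differential at $M=0$ is $Y\mapsto\Ups^*Y\Ups$, which is not zero. The set $\{\infty\}$ is not invariant either, because $T(M_\infty)^{-1}\cdot\infty=\alpha-\beta^2/\delta$ is almost surely finite. So the theorem applies.

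Given $\eta>0$, choose $L$ with $|\EE\log|P_Ly|-L\gamma|\le\eta L$ for all unit vectors $y$. Convergence in distribution and Lemma~\ref{lem-tail} give $|\EE\log|T_{n,n+L}y|-L\gamma|\le2\eta L$ for large $n$, uniformly in $y$. For a fixed vector $y\ne0$, the increments of $\log|T_{0,jL}y|$ in $j$ have bounded second moments for large $j$, and their conditional means are within $2\eta L$ of $L\gamma$. Also $n^{-1}\log\|T_n\|\to0$ almost surely, by Lemma~\ref{lem-tail}. The strong law for martingales, followed by $\eta\to0$, gives $n^{-1}\log|T_{0,n}y|\to\gamma$ almost surely. Hence $n^{-1}\log\|T_{0,n}\|\to\gamma$.

By the deterministic theorem of Ruelle \cite[Theorem~8.3]{LS}, this limit together with $n^{-1}\log\|T_n\|\to0$ implies the existence of the decaying solution.
\end{proof}

\subsection{The spectral type}

We use the Simon--Wolff theory of rank one perturbations \cite{SW}. Let $\mu_t$ be the spectral measure of $\delta_x$ for $\Hh+t\delta_x\delta_x^*$, and let $E$ be a Borel set. For almost every $t$, the restriction of $\mu_t$ to $E$
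\begin{itemize}
\item vanishes, if $E$ is a null set;
\item is absolutely continuous, if $\im G(x,x)>0$ almost everywhere on $E$;
\item is pure point, if $\delta_x\in\Ran(\Hh-\lambda)$ for almost every $\lambda\in E$;
\item has no atoms, if $\delta_x\notin\Ran(\Hh-\lambda)$ for almost every $\lambda\in E$.
\end{itemize}
Since $\nu$ has a density, whenever one of these hypotheses holds almost surely, its conclusion holds almost surely for $\Hh$ itself. In particular the statement on null sets follows.

For $x\in S_n$, the rational function $G_n(x,\Phi_n)$ of $z$ and the potentials is not identically zero. To see this, send the potentials of the earlier shells to infinity and set those in $S_n$ to zero. What remains is $\delta_x^*(A_n-z)^{-1}\Phi_n$, which is non-zero by inspection in Example~1 and by (A2) in Example~2. Hence, almost surely,
\begin{equation}\label{eq-nonzero}
G_n(x,\Phi_n)\ne0\quad\text{for almost every }\lambda .
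\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-sing}]
Part (i) follows from \eqref{eq-G} and \eqref{eq-nonzero}, which give $\im G(x,x)>0$ almost everywhere on $\Sac$.

For (ii) we first note a deterministic bound. Delete intervals of radius $(n^2\#S_n)^{-1}$ around the eigenvalues of $V_n$. Their total length is at most $2n^{-2}$. Over the rest of $\RR$, the integral of $\|(V_n-\lambda)^{-1}\Ups_n\|^2$ is at most $2n^2\#S_n$. The same holds for $\Phi_n$. By Markov's inequality, Borel--Cantelli and \eqref{eq-transfer}, for almost every $\lambda$ and all large $n$ every solution satisfies
\[
\|\Psi_n\|^2\le Cn^4\,\#S_n\,(|\xi_{n-1}|^2+|\xi_n|^2).
\]
So if $2\gamma>\kappa$, the decaying solution of Lemma~\ref{lem-lyap} gives a square summable $\Psi^+$.

For $x\in S_n$ we look for a solution of $(\Hh-\lambda)\Psi=\delta_x$ which equals $\phi$ on the first $n$ shells and $b\Psi^+$ beyond them. The conditions on $\phi$ and the number $b$ are
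\[
(\Hh_{\le n}-\lambda)\phi+b\,x^+_{n+1}\Phi_n=\delta_x,\qquad \Phi_n^*\phi=b\,\tilde x^+_n .
\]
This is a square linear system, and a non-trivial solution of the homogeneous system gives an eigenvector of $\Hh$. So the system is solvable for all but countably many $\lambda$. Thus $\delta_x\in\Ran(\Hh-\lambda)$, and (ii) follows.

For (iii) let $2\gamma<\kappa'<\kappa$. Put $\dot M_n=J_n^*(V_n^c-\lambda)^{-2}J_n$, which is the blockwise mean of the $X^2$. If $\Psi$ solves the eigenvalue equation in $S_n$, then
\[
\Psi_n=-(V_n^c-\lambda)^{-1}J_nw,\qquad w=\Ups\tilde x_{n-1}+\Phi x_{n+1}+BJ_n^*\Psi_n .
\]
Consequently
\begin{equation}\label{eq-norm}
\|\Psi_n\|^2=w^*\dot M_nw,\qquad \max\{|x_n|,|\tilde x_n|\}\le|J_n^*\Psi_n|=|M_nw| .
\end{equation}

We claim that for large $n$, with probability at least $c$,
\begin{equation}\label{eq-good}
\dot M_n\ge c\,e^{\kappa'n}\one\qquad\text{and}\qquad\|M_n\|\le C .
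\end{equation}
A cell with an eigenvalue within $1/s$ of $\lambda$ and eigenvector $v$ satisfies $X^2\ge s^2vv^*$. As $\tau_\lambda\ne0$, with probability bounded below every block in Example~2 contains such a cell, with $s=s_{n,i}$. In Example~1 fix two disjoint closed arcs of directions, each of positive $\tau_\lambda$-measure. With probability bounded below, there is such a cell for each arc. This gives the first inequality in \eqref{eq-good}. By Lemma~\ref{lem-tail} the second fails with arbitrarily small probability if $C$ is large.

By independence, almost surely there are infinitely many $n$ for which \eqref{eq-good} holds at both $n$ and $n+1$. For these $n$, \eqref{eq-norm} gives
\[
\|\Psi_n\|^2+\|\Psi_{n+1}\|^2\ge c\,e^{\kappa'n}|\xi_n|^2 .
\]
Every non-zero solution of the transfer equation has $|\xi_n|\ge c\|T_{0,n}\|^{-1}=e^{-\gamma n+o(n)}$. So none of them leads to a square summable $\Psi$.

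Now suppose that $(\Hh-\lambda)\Psi=\delta_x$ with $\Psi\in\ell^2(\GG)$ and $x\in S_n$. By what we just proved, $\xi_n=0$. Then the restriction of $\Psi$ to the first $n$ shells equals $G_n\delta_x$, and $G_n(x,\Phi_n)=\tilde x_n=0$. By \eqref{eq-nonzero} this happens only on a null set of energies. So there are no eigenvalues in the set in (iii). There is no absolutely continuous spectrum in it either, by Theorem~\ref{th-ac}.

Finally, fix a matrix $h_0$ in the support of the law of $h$. Since $s_{n,i}\to\infty$, almost surely there are pairs of cells, lying in a common block, whose matrices are arbitrarily close to $h_0$. Put an eigenvector of $h_0$ on one cell and its negative on the other. The resulting vector is annihilated by $J_n^*$ and is an approximate eigenvector of $\Hh$. Taking a countable dense set of $h_0$ shows that $\supp\varrho$ is contained in the spectrum.
\end{proof}

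\section{Proof of Theorem~\ref{th-lattice}}\label{sec-lattice}

\begin{proof}
By the Combes--Thomas estimate \cite[Chapter~10]{AW2},
\[
|(V_n-z)^{-1}(x,y)|\le\mathcal K_n(x,y):=Ce^{-c\,{\rm dist}(x,y)}
\]
for $z$ in a complex neighbourhood of $[a,b]$, uniformly in $n$ and in the potential. By the growth condition, the kernels $\mathcal K_n$ are uniformly bounded on $\ell^1$ and $\ell^\infty$, hence on $\ell^4$.

Put $b_n=\mathcal K_n(|\Ups_n|+|\Phi_n|)$. By the resolvent identity, a change of $\omega_x$ within $\supp\nu$ changes $g_n(z)$ by at most $Cb_n(x)^2$. The Efron--Stein inequality gives
\[
\EE\|g_n(z)-\EE g_n(z)\|^2\le C\sum_xb_n(x)^4\le C\big(\|\Ups_n\|_4^4+\|\Phi_n\|_4^4\big).
\]
By the mean value property, the same bound holds for $\EE\max_{[a,b]}\|g_n-\EE g_n\|^2$. So Lemma~\ref{lem-pure} applies with $Y_n=g_n$ and $\Gamma=\Tt$.

Almost surely $g_n$ converges uniformly on $[a,b]$, so only finitely many $\beta_n$ have a zero there. No $V_n$ has an eigenvalue in $[a,b]$. By (S2), as used in the proof of Lemma~\ref{lem-pure}, only finitely many eigenvalues are possible.
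\end{proof}

It remains to check the example of the slabs. The channel is not broken, since the shells are connected and the weights are positive. Also $\|\Ups_n\|_4^4=\|\Phi_n\|_4^4=(n+2)^{1-d}$ is summable. The top of the spectrum of $A_n$ is $2d-2+2\cos\frac\pi{\ell+1}$. Write $\lambda=2d-2+2\cos\vartheta$ with $0<\vartheta<\frac\pi{\ell+1}$. Without potential, functions which are constant on each layer reduce the shell to a path of $\ell$ vertices, and $|\Tr T_n|=2|\cos\ell\vartheta|<2$.

If $\supp\nu\subset[-\sigma,\sigma]$ with small $\sigma$, then $g_n$ changes by $O(\sigma)$, uniformly in $n$ and on a given compact interval of such $\lambda$. This gives the conditions on the distance and on the trace. By translation invariance, each entry of $\EE g_n$ is a sum $\sum_y\EE(V_n-\lambda)^{-1}(x,y)$, with $x$ fixed on one face and $y$ running over a face. The Combes--Thomas estimate and the resolvent identity show that this sum differs by $O(e^{-cn})$ from the same expression for the infinite slab. So the increments of $\EE g_n$ are summable.

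\end{document}
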